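\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\e{\varepsilon}
\def\D{\Delta}
\def\intr{\int_{\R^N}}
\DeclareMathOperator{\arcsinh}{arcsinh}
\DeclareMathOperator{\dive}{div}

\begin{document}
\title[A subcubic modified Schr\"odinger equation]
{Existence and nonexistence of ground states for a subcubic modified nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation
$$ -\D u+V(x)u-\frac12 u\D u^2=|u|^{p-1}u,\quad x\in\R^N,\ N\ge3,\ 1<p<3,$$
for a potential well $0<V_0\le V\le V_\infty=\lim_{|x|\to\infty}V$. With no
other assumption on $V$, we find a positive solution which has least
energy among positive solutions. A ground state exists if
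$x\cdot\nabla V\le \frac{2(p-1)}{3-p}V$ outside a ball, and this constant is
optimal: beyond it there are smooth wells, with $x\cdot\nabla V$ bounded,
for which the energy is unbounded from below on the set of solutions. We
also show that ground states may change sign.
\end{abstract}

\maketitle

\section{Introduction}

The quasilinear Schr\"odinger equation
\begin{equation}\label{time}
i\phi_t-\D\phi+W(x)\phi-\frac12\phi\,\D|\phi|^2=|\phi|^{p-1}\phi,\quad x\in\R^N,
\end{equation}
is used to describe, among other things, superfluid films \cite{K}. We take
$N\ge3$ throughout. A standing wave $\phi=e^{-i\omega t}u(x)$, with $u$ real,
corresponds to a solution of
\begin{equation}\label{Eq}
-\D u+V(x)u-\frac12u\D u^2=|u|^{p-1}u,
\end{equation}
where $V=W+\omega$. By a solution we mean an element of
$X=\{u\in H^1(\R^N): u^2\in H^1(\R^N)\}$ such that
\begin{equation}\label{weak}
\intr(1+u^2)\nabla u\cdot\nabla\psi+u|\nabla u|^2\psi+Vu\psi-|u|^{p-1}u\psi=0
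\quad\forall\,\psi\in C_0^\infty(\R^N).
\end{equation}
A \emph{ground state} is a minimizer, among all nontrivial solutions, of
the energy
$$I(u)=\frac12\intr\big(|\nabla u|^2+u^2|\nabla u|^2+Vu^2\big)-\frac1{p+1}\intr|u|^{p+1}.$$
We are concerned with potential wells, that is,
\begin{enumerate}
\item[(V1)] $0<V_0\le V(x)\le V_\infty=\lim_{|x|\to\infty}V(x)<\infty$.
\end{enumerate}

The early existence results \cite{LW,PSW} leave an unknown Lagrange
multiplier in the equation. For subcritical $p\ge3$ the problem was solved in
\cite{CJ,LWW} by a change of variables and in \cite{LWW2} by Nehari's method,
and no hypothesis on $\nabla V$ is needed. For $p<3$ the power is weaker
than the quartic term $u^2|\nabla u|^2$, and the usual way of deducing
a bound on $u$ from a bound on $I(u)$ fails.

Ruiz and Siciliano \cite{RS} reached the exponents $p\in(1,3)$ by
minimizing on a Pohozaev constraint. They obtained a positive ground state
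for $V\in C^1$ satisfying (V1) and
\begin{enumerate}
\item[(V2)] $x\cdot\nabla V\in L^\infty(\R^N)$,
\item[(V3)] $s\mapsto s^{\frac{N+2}{N+p+1}}V(s^{\frac1{N+p+1}}x)$ is concave for every $x$.
\end{enumerate}
Later works \cite{CRTZ,CT,XC} treat more general nonlinearities and replace
(V3) by other monotonicity or size conditions on $x\cdot\nabla V$.
Sign-changing radial solutions in $\R^3$ are found in \cite{ZLTZ} under the condition
$x\cdot\nabla V\le\frac{p-1}{p+1}V$. To our knowledge, apart from perturbative
results, all the existence theorems for wells with $p<3$ restrict
$x\cdot\nabla V$ on the whole space, because their a priori bound comes from the Pohozaev
identity.

It is natural to ask whether the theorem of \cite{RS} holds under (V1)
alone. The answer is yes for the existence of a positive solution, and no
for the existence of a ground state. The borderline is given by the number
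$$\kappa=\frac{2(p-1)}{3-p}.$$

\begin{theorem}\label{main}
Let $p\in(1,3)$ and let $V$ be a measurable function satisfying {\rm(V1)}.
\begin{enumerate}
\item[(i)] Equation \eqref{Eq} has a positive solution whose energy is
minimal among all positive solutions.
\item[(ii)] Equation \eqref{Eq} has a ground state if, in addition,
\begin{enumerate}
\item[(V4)] for some $b\in L^{N/2}(\R^N)$, the inequality
$x\cdot\nabla V\le\kappa V+b$ holds in the sense of distributions outside some ball.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{theorem}\label{counter}
Let $p\in(1,3)$ and $b_0>0$. Each of the following occurs for some radial
potential $V\in C^\infty(\R^N)$ satisfying {\rm(V1)}, {\rm(V2)}, $V\ge1$ and
$x\cdot\nabla V\le\kappa V+b_0$ in $\R^N$.
\begin{enumerate}
\item[(i)] There are solutions $u_j$ of \eqref{Eq} with $I(u_j)\to-\infty$.
In particular there is no ground state.
\item[(ii)] $V-V_\infty$ has compact support, ground states exist, and all of
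them change sign.
\end{enumerate}
\end{theorem}

Some remarks on the hypotheses may be useful. Theorem \ref{main}(i) yields
standing waves of \eqref{time} for every bounded $W\le\lim_{|x|\to\infty}W$
and every $\omega>-\inf W$, whereas \cite{RS} requires bounds on two derivatives of $W$
and a large $\omega$.

Condition (V3) forces $x\cdot\nabla V\le(p-1)V$ everywhere, and
$p-1<\kappa$; so (V3) implies (V4). Condition (V4) says nothing about $V$ on
bounded sets, and it holds whenever $x\cdot\nabla V\to0$ at infinity. By
Theorem \ref{counter}, $\kappa$ cannot be replaced in (V4) by any larger
number, and positivity cannot be added to Theorem \ref{main}(ii). On the
other hand, under (V3) the solution of Theorem \ref{main}(i) is a ground
state (see Theorem \ref{teo2}). Thus we recover the result of \cite{RS} for $p<3$.

The proof of Theorem \ref{main}(i) does not differentiate $V$. After the
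change of variables of \cite{CJ,LWW}, we show that, where $V$ is almost constant,
a positive solution is less steep than a certain travelling wave of the
limit equation. This is an estimate in the spirit of Modica \cite{M}, and we
locate the maximum by translations as in \cite{CGS}. A multiplier built from
the same wave then shows that $I$ is coercive on the set of positive
solutions. Behind this multiplier is the fact that a travelling wave has zero
weighted energy \cite{Mu}. The potentials of Theorem \ref{counter} have
oscillations of size $1/|x|$ in resonance with a radial solution, like the
potential of von Neumann and Wigner \cite{NW} in the linear theory. They are
obtained from a fixed point theorem.

Section 2 collects the basic facts and states Theorems \ref{teo1},
\ref{teo2} and \ref{teo3}, which contain the two theorems above. Section 3
gives their proofs.

\section{Preliminaries and statement of the results}

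Following \cite{CJ,LWW}, we set
$$v=\int_0^u\sqrt{1+t^2}\,dt=\frac12\Big(u\sqrt{1+u^2}+\arcsinh u\Big).$$
The letters $u$ and $v$, with or without subscripts, are always related in
this way. Note that $\max\{|u|,u^2/2\}\le|v|\le|u|+u^2/2$. For $\lambda\in\R$ put
$$G(\lambda,v)=\frac{|u|^{p+1}}{p+1}-\frac\lambda2u^2,\qquad
g=\partial_vG=\frac{|u|^{p-1}u-\lambda u}{\sqrt{1+u^2}},\qquad k=\frac12gv-G.$$
Then $u\in X$ if and only if $v\in H^1(\R^N)$, and
$$I(u)=J(v):=\int\frac12|\nabla v|^2-G(V,v).$$
Moreover, \eqref{Eq} is equivalent to
\begin{equation}\label{dual}
-\D v=g(V(x),v).
\end{equation}
Indeed, \eqref{weak} is \eqref{dual} tested with $\sqrt{1+u^2}\,\psi$.
Conversely, \eqref{weak} gives $\D(u+u^3/3)\in L^1_{loc}$. As usual for
equations with $L^1$ data, we may then use the truncated test functions
$\psi(1+\min\{u^2,j^2\})^{-1/2}$, and \eqref{dual} follows as $j\to\infty$.

We shall also consider \eqref{dual} and $J$ on the tori
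$\T_n=\R^N/(2n\mathbb Z)^N$, $n\ge2$, where $V$ is replaced by the periodic
extension of its restriction to $[-n,n)^N$. Functions on $\T_n$ are identified with
periodic functions on $\R^N$.

Call a potential \emph{admissible} if it is measurable and
$V_0\le V\le V_\infty$. Since $p<3$, the derivative
\begin{equation}\label{gprime}
\partial_vg(\lambda,v)=\frac{p|u|^{p-1}+(p-1)|u|^{p+1}-\lambda}{(1+u^2)^2}
\end{equation}
is bounded for bounded $\lambda$. So an $H^1_{loc}$ solution of \eqref{dual} in $\R^N$ with
admissible $V$ solves a linear equation with a bounded coefficient. By
\cite[Chapters 8 and 9]{GT}, $v\in W^{2,r}_{loc}$ for all $r<\infty$, and
\begin{equation}\label{local}
\|v\|_{C^{1,1/2}(B_1(x))}\le C\|v\|_{L^2(B_2(x))}.
\end{equation}
If $v\ge0$ and $v\not\equiv0$, the Harnack inequality gives
\begin{equation}\label{harnack}
v>0,\qquad|\nabla v|\le Cv.
\end{equation}
Here $C$ depends only on $N,p,V_\infty$. For a nontrivial $H^1$ solution on
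$\R^N$ or $\T_n$, testing with $v$ gives
\begin{equation}\label{test}
J(v)=\int k(V,v),\qquad\sup|v|\ge V_0^{1/(p-1)}.
\end{equation}

Let $u\in X$ be a solution. By \eqref{local} and the comparison principle,
$v$ and $\nabla v$ decay exponentially. Write
$$D=\intr|\nabla u|^2,\qquad Q=\intr u^2|\nabla u|^2,\qquad\Pi=-\intr V\dive(xu^2),$$
so that $\Pi=\int (x\cdot\nabla V)u^2$ for smooth $V$. Testing \eqref{dual}
with $u\sqrt{1+u^2}$ yields
\begin{equation}\label{nehari}
D+2Q+\intr Vu^2=\intr|u|^{p+1}.
\end{equation}
Testing also with $x\cdot\nabla v$, we find for every $a\in\R$ the Pohozaev identity
\begin{multline}\label{poho}
\Big(\frac{N-2}2+a\Big)D+\Big(\frac{N-2}2+2a\Big)Q+\Big(\frac N2+a\Big)\intr Vu^2+\frac\Pi2\\
=\frac{\mu_a}{p+1}\intr|u|^{p+1},\qquad \mu_a:=N+(p+1)a.
\end{multline}
The constraint of \cite{RS} is the case $a=1$. We mainly use
$$a=\alpha:=\frac2{3-p}>1,\qquad\mu:=\mu_\alpha=N-2+4\alpha.$$
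Since $\kappa=(p-1)\alpha$, for this value \eqref{poho} reads
\begin{equation}\label{poho2}
\mu I(u)=\alpha D+\frac12\Big(\kappa\intr Vu^2-\Pi\Big).
\end{equation}

We write $g_\infty$, $G_\infty$, $J_\infty$ when $V$ is replaced by
$V_\infty$. The function $g_\infty$ is odd and has subcritical growth,
$g_\infty'(0)<0$, and $G_\infty$ is positive somewhere. Under these conditions
Berestycki and Lions \cite{BL} proved that $-\D v=g_\infty(v)$ has a positive
solution $v_\infty\in H^1(\R^N)$ whose energy $m_\infty>0$ is minimal among
all nontrivial $H^1$ solutions. This is Theorem \ref{main} for constant $V$.

Suppose now that (V1) holds and $V<V_\infty$ on a set of positive measure. Let
$c_{mp}$ be the infimum of $\max J\circ\gamma$ over all paths $\gamma$ in $H^1(\R^N)$
joining $0$ to a point where $J<0$. As observed in \cite{JT}, the Pohozaev
identity shows that $J_\infty(v_\infty(\cdot/t))\le m_\infty$ for $t>0$ and that this quantity tends
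to $-\infty$. Since $J<J_\infty$ on positive functions,
\begin{equation}\label{strict}
c_{mp}<m_\infty.
\end{equation}
Finally, let $m_+$ and $m$ be the infima of $I$ over the positive solutions
and over the nontrivial solutions of \eqref{Eq}, respectively.

\begin{theorem}\label{teo1}
Assume {\rm(V1)} and $V\not\equiv V_\infty$. Then $m_+\le c_{mp}$, and $m_+$ is attained.
\end{theorem}

\begin{theorem}\label{teo2}
Assume {\rm(V1)} and $V\not\equiv V_\infty$. If {\rm(V4)} holds, then $m$ is
attained. If, for some $a\in(0,\alpha]$, the map
$s\mapsto s^{(N+2a)/\mu_a}V(s^{1/\mu_a}x)$ is concave for every $x$, then $m=m_+$.
\end{theorem}

To state the last result, define
$$\beta(\lambda)=2\alpha\,\sup_{t>0}\,(t^{p-1}-\lambda)\frac{\arcsinh t}{t\sqrt{1+t^2}},\qquad\lambda>0.$$
This function is positive and continuous. Since $p<3$, it tends to $0$ as $\lambda\to\infty$.

\begin{theorem}\label{teo3}
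Let $V_\infty>0$, $K>\kappa V_\infty+\beta(V_\infty)$ and $\e>0$. Each of
the conclusions of Theorem \ref{counter} holds for some radial
$V\in C^\infty(\R^N)$ satisfying {\rm(V1)}, {\rm(V2)},
$V\ge V_\infty-\e$ and $x\cdot\nabla V\le K$.
\end{theorem}

Theorem \ref{counter} follows by taking $V_\infty\ge2$ with
$\beta(V_\infty)<b_0/2$, $K=\kappa V_\infty+b_0/2$, and $\e$ small.

\section{Proof of the main results}

We first prove the estimates for positive solutions and a compactness lemma.
The three theorems are then proved in separate subsections. Up to
Proposition \ref{coercive}, the constants depend only on $N,p,V_0,V_\infty$.

\begin{lemma}\label{sup}
There is $M>0$ such that $v\le M$ for every bounded positive solution of \eqref{dual} in $\R^N$
with admissible $V$.
\end{lemma}

\begin{proof}
We rescale as in \cite{GS}. Put $q=\frac{p-1}2\in(0,1)$; then
$g(\lambda,t)=(2t)^q+o(t^q)$ as $t\to\infty$, uniformly for bounded $\lambda$. Suppose that
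$M_n=\sup v_n\to\infty$, and choose $x_n$ with $v_n(x_n)\ge M_n/2$. A subsequence of
$M_n^{-1}v_n(x_n+M_n^{(1-q)/2}x)$ converges in $C^1_{loc}$ to a function $z$ with
$$0\le z\le1,\qquad z(0)\ge\tfrac12,\qquad-\D z=(2z)^q\ge z\ \text{ in }\R^N.$$
Testing with the first Dirichlet eigenfunction of a large ball gives a contradiction.
\end{proof}

The next lemma describes the travelling wave, through its slope $y$ as a function of its height.

\begin{lemma}\label{wave}
There exist $\nu>0$ and $y\in C^1[0,\infty)\cap C^\infty(0,\infty)$ such that
$y(0)=0$ and, on $(0,\infty)$,
\begin{equation}\label{ode}
yy'=\nu y-g_\infty,
\end{equation}
$y>0$, $y'>0$ and $y''<0$.
\end{lemma}

\begin{proof}
Differentiating \eqref{gprime}, we get for $v>0$
$$\frac{(1+u^2)^{7/2}}{u^p}g_\infty''(v)=\frac{p(p-1)}{u^2}+\frac{4V_\infty}{u^{p-1}}+(2p^2-5p-1)-(p-1)(3-p)u^2.$$
The right-hand side decreases strictly from $+\infty$ to $-\infty$. So there is $v_1>0$ such that
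$g_\infty''>0$ on $(0,v_1)$ and $g_\infty''<0$ on $(v_1,\infty)$.

For $\nu\ge0$, the $C^1$ system $\dot v=y$, $\dot y=\nu y-g_\infty(v)$ has a
saddle at the origin, with unstable eigenvalue
$s_\nu=\frac12(\nu+\sqrt{\nu^2+4V_\infty})>\nu$. Its unstable orbit in the first quadrant
depends continuously on $\nu$. Until it leaves the quadrant, it is
the graph of a positive solution $y_\nu$ of \eqref{ode} on a maximal interval $(0,T_\nu)$,
with $y_\nu(0)=0$ and $y_\nu'(0)=s_\nu$. We have
\begin{equation}\label{first}
\frac12y_\nu^2+G_\infty=\nu\int_0^vy_\nu.
\end{equation}
If $T_\nu<\infty$, then $y_\nu(T_\nu)=0$ and $G_\infty(T_\nu)\ge0$, whence
$g_\infty(T_\nu)>0$. In this case the orbit crosses the axis transversally, and
$y_\nu'\to-\infty$ at $T_\nu$. So the set $\{\nu\ge0:T_\nu<\infty\}$ is
relatively open. It contains $0$ by \eqref{first}. It contains no large $\nu$:
since $|g_\infty|\le Cv$, on the line $y=\nu v/2$ we have
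$y'\ge\nu-2C/\nu>\nu/2$, and the orbit stays above that line. Let $\nu_*>0$ be the
least $\nu$ with $T_\nu=\infty$.

\medskip
{\bf Claim:} If $y_\nu''(v_2)\ge0$ for some $v_2\in(0,T_\nu)$, then $y_\nu''>0$ on $(v_2,T_\nu)$.
\medskip

Write $y=y_\nu$ and $\varrho(v)=y^3\exp(-\nu\int_{v_2}^vdt/y)$. Two differentiations of \eqref{ode} give
$$yy''=\nu y'-y'^2-g_\infty',\qquad(\varrho y'')'=-\varrho g_\infty''/y.$$
As $v\to0$ we have $y''=O(1/v)$ and $\varrho=v^{3-\nu/s_\nu+o(1)}$, so
$\varrho y''\to0$. Thus $\varrho y''$ starts from $0$, decreases strictly up to
$v_1$, and increases strictly afterwards. The claim follows.

For $\nu<\nu_*$ we have $y_\nu'\to-\infty$ at $T_\nu$, so $y_\nu$ is concave by the claim.
Hence the limit $y=y_{\nu_*}$ is concave, and the claim now gives
$y''<0$. A positive, strictly concave function on $(0,\infty)$ has positive derivative.
\end{proof}

From now on $\nu$ and $y$ are those of Lemma \ref{wave}. By concavity, $y(t)$ is comparable with $t$ on $[0,M]$.

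\begin{lemma}\label{grad}
There exist $\theta\in(0,1)$ and $\e_0,L>0$ with the following property. If $v$
is a bounded positive solution of \eqref{dual} in $\R^N$ with admissible $V$, and
$V\ge V_\infty-\e_0$ a.e.\ in $B_L(x)$, then $|\nabla v(x)|\le\theta\,y(v(x))$.
\end{lemma}

\begin{proof}
Let $\Lambda_n$ be the supremum of $|\nabla v(0)|/y(v(0))$ over all such
pairs $(V,v)$ with $V\ge V_\infty-1/n$ in $B_n(0)$. By \eqref{harnack} and
Lemma \ref{sup} these numbers are finite, and they decrease to a limit $\Lambda$. It is
enough to prove that $\Lambda<1$. Assume $\Lambda\ge1$, and choose pairs
$(V_n,v_n)$ which attain $\Lambda_n$ up to $1/n$.

Let $U$ be a positive solution of $U'=y(U)$. It is an increasing
diffeomorphism of $\R$ onto $(0,\infty)$, and $\ell=y'\circ U$ is positive,
bounded and decreasing. Write $v_n=U(t_n+\xi_n)$ with $\xi_n(0)=0$. The numbers $t_n$ are
bounded from above, and $\nabla\xi_n=\nabla v_n/y(v_n)$ is uniformly bounded.
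By \eqref{dual} and \eqref{ode},
$$\D\xi_n=-\nu+\ell(t_n+\xi_n)(1-|\nabla\xi_n|^2)+O(V_\infty-V_n).$$
So a subsequence of $\xi_n$ converges in $C^1_{loc}$ to a smooth solution of
$$\D\xi=-\nu+\bar\ell(\xi)(1-P),\qquad P=|\nabla\xi|^2,$$
where $\bar\ell$ is a translate of $\ell$ or the constant $y'(0)$. In both cases
$\bar\ell>0$ and $\bar\ell'\le0$.

For fixed $x$ and $j$, we have $V_n\ge V_\infty-1/j$ in $B_j(x)$ when $n$ is large. Hence
$P\le\Lambda^2$ everywhere, with equality at $0$. At that point $\nabla P=0$ and $P\ge1$, so
$$0\ge\frac12\D P=|D^2\xi|^2+\bar\ell'(\xi)P(1-P)\ge|D^2\xi|^2.$$
This is impossible, because $\D\xi(0)\le-\nu<0$.
\end{proof}

The following estimate takes the place of the Pohozaev identity.

\begin{prop}\label{coercive}
After decreasing $\e_0$, there are $c,C>0$ such that the following holds. Let
$\Omega$ be $\R^N$ or $\T_n$, let $V$ be admissible, and let $E$ be the set of
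$x\in\Omega$ such that $\operatorname{ess\,inf}_{B_L(x)}V<V_\infty-\e_0$. Then every
positive solution $v\in H^1(\Omega)$ of \eqref{dual} satisfies
$$J(v)\ge c\|v\|^2_{H^1(\Omega)}-C|E|.$$
\end{prop}

\begin{proof}
Put $Y(t)=\int_0^ty$, $\varphi=Y/y$ and $d=\varphi'-\frac12$. The function
$2dy^2=y^2-2Yy'$ vanishes at $0$ and has derivative $-2Yy''>0$. Therefore
$$0<d<\tfrac12\quad\text{on }(0,\infty).$$
In particular $\varphi$ is Lipschitz and $0\le\varphi(t)\le t$. By \eqref{ode} and \eqref{first},
$$g_\infty\varphi-G_\infty=(\nu-y')Y-\Big(\nu Y-\frac12y^2\Big)=dy^2.$$
For $\tau\in(0,1)$, test \eqref{dual} with $\varphi(v)-\tau v$ and subtract the result from $J(v)$. This gives
$$J(v)\ge\int_\Omega d(v)\big(y(v)^2-|\nabla v|^2\big)+\tau\big(|\nabla v|^2-g_\infty(v)v\big)-2(V_\infty-V)v^2.$$
By \eqref{local}, \eqref{harnack} and Lemma \ref{sup}, we have $v\le M$ and the
integrand is at least $-C$. Outside $E$, by Lemma \ref{grad}, it is at least
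$$\tau|\nabla v|^2+\big[(1-\theta^2)d(v)y(v)^2-\tau g_\infty(v)v\big]-2\e_0v^2.$$
We have $-g_\infty(t)t\ge\frac12V_\infty t^2$ on some interval $[0,t_0]$, and
$dy^2$ has a positive minimum on $[t_0,M]$. So we can fix $\tau$ such that the
bracket is at least $c_1v^2$, with $c_1>0$. It remains to take $\e_0\le c_1/4$.
\end{proof}

The last lemma is the usual concentration-compactness splitting \cite{L}, in the simple form it takes for exact solutions.

\begin{lemma}\label{split}
Assume {\rm(V1)}. Let $\Omega_n=\R^N$ for all $n$, or $\Omega_n=\T_n$ for all $n$. Let $v_n$ be
nontrivial solutions of \eqref{dual} on $\Omega_n$, bounded in $H^1(\Omega_n)$, with
$\liminf J(v_n)<m_\infty$. Then a subsequence converges in $C^1_{loc}$ to a
nontrivial solution $v\in H^1(\R^N)$ with $J(v)\le\liminf J(v_n)$.
\end{lemma}

\begin{proof}
We pass to subsequences freely, starting with one along which $J(v_n)$ tends to its lower limit. By
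\eqref{local}, $v_n$ is bounded in $C^{1,1/2}$. So it converges in $C^1_{loc}$ to a
solution $v^0\in H^1(\R^N)$. Put $x_n^0=0$.

Suppose that $x_n^0,\dots,x_n^{j-1}$ have been
chosen, and that there are points $x_n^j$ whose distance in $\Omega_n$ from all of them tends to
infinity, with $v_n(x_n^j)\not\to0$. Then $v_n(\cdot+x_n^j)$ converges to a
nontrivial solution $v^j\in H^1(\R^N)$ of $-\D v=g_\infty(v)$. By \eqref{local}
and \eqref{test}, $\|v^j\|_{L^2}\ge c>0$, while
$\sum_j\|v^j\|_{L^2}^2\le\sup\|v_n\|_{L^2}^2$. So the process stops at some index $l\ge0$, and then
$$\lim_{R\to\infty}\limsup_{n\to\infty}\ \sup\Big\{|v_n(x)|:x\in\Omega_n\setminus\bigcup_{j=0}^lB_R(x_n^j)\Big\}=0.$$
Since $k(V,t)=o(t^2)$ uniformly as $t\to0$, \eqref{test} gives
$$\lim J(v_n)=J(v^0)+\sum_{j=1}^lJ_\infty(v^j)\ge J(v^0)+l\,m_\infty.$$
If $v^0=0$, then $l\ge1$ by \eqref{test}, which contradicts
$\lim J(v_n)<m_\infty$. So $v=v^0$ has the required properties.
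\end{proof}

\subsection{Proof of Theorem \ref{teo1}}
By \eqref{strict} there are paths $\gamma$ in $H^1(\R^N)$ from $0$ to a point where $J<0$,
with $\max J\circ\gamma<m_\infty$. Fix any such path. Replacing it by
$|\gamma|$, we may assume $\gamma\ge0$.

\medskip
{\bf Step 1:} Solutions on large tori.
\medskip

Let $J_n^+$ be the $C^1$ functional on $H^1(\T_n)$ obtained from $J$ by replacing
$|u|^{p+1}$ with $(u^+)^{p+1}$. Its nonlinearity is
$g^+=((u^+)^p-Vu)/\sqrt{1+u^2}$. It satisfies $g^+\ge-V_\infty$ and
$|g^+|\le C(1+|v|^{(p-1)/2})$. Moreover $g^+\to+\infty$ as $v\to+\infty$, and
$g^+\to V\ge V_0$ as $v\to-\infty$.

Suppose that a Palais--Smale sequence has $\|v_i\|_{H^1}\to\infty$.
Testing with $v_i$ gives $\|\nabla v_i\|_{L^2}=o(\|v_i\|_{H^1})$. Hence a subsequence of
$v_i/\|v_i\|_{H^1}$ converges a.e.\ to a nonzero constant, and Fatou's lemma gives
$\liminf\int g^+(V,v_i)>0$. But this integral tends to $0$, as we see by testing with $1$. So
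Palais--Smale sequences are bounded, and by Rellich's theorem they are relatively compact.

Near $0$ we have $J_n^+(v)\ge c\|v\|_{H^1}^2$. Let $\zeta\in C_0^\infty(B_1)$ be nonnegative
and equal to $1$ near $0$. The paths $\zeta(\cdot/n)\gamma$ converge to $\gamma$
uniformly in $H^1(\R^N)$, and they can be regarded as paths in $H^1(\T_n)$. For large $n$, the mountain pass
theorem gives a critical point $v_n\ne0$ of $J_n^+$ with
$J_n^+(v_n)\le\max J\circ\gamma+o(1)$. Testing with the negative part shows that
$v_n\ge0$. Thus $v_n$ is a positive solution of \eqref{dual} on $\T_n$.

\medskip
{\bf Step 2:} Passage to the limit.
\medskip

By (V1), the measure of the set $E$ in Proposition \ref{coercive} is bounded
independently of $n$. Hence $v_n$ is bounded in $H^1(\T_n)$. Lemma \ref{split}
and \eqref{harnack} give a positive solution $v\in H^1(\R^N)$ with
$J(v)\le\max J\circ\gamma$. It follows that $m_+\le c_{mp}<m_\infty$.

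Now take positive solutions on $\R^N$ whose energies tend to $m_+$. They are bounded in
$H^1(\R^N)$ by Proposition \ref{coercive}, and Lemma \ref{split} provides a
minimizer. \qed

\subsection{Proof of Theorem \ref{teo2}}
Assume (V4), and let $u_n$ be nontrivial solutions with $I(u_n)\to m$. We know that
$m\le m_+<m_\infty$. By Lemma \ref{split}, it suffices to bound $v_n$ in $H^1(\R^N)$.
We write $D_n,Q_n,\Pi_n$ for the quantities of Section 2, and $2^*=\frac{2N}{N-2}$.

\medskip
{\bf Step 1:} $D_n$ is bounded.
\medskip

Let $0\le\zeta\le1$ be a smooth function supported in a ball $B$ and equal to $1$ on a large ball.
By the exponential decay, we may test (V4) with $(1-\zeta)u_n^2$. Choose
$\zeta$ so that $\|(1-\zeta)b\|_{L^{N/2}}$ is small enough. The Sobolev inequality then gives
$$\Pi_n\le\kappa\intr Vu_n^2+\alpha D_n+C\int_B\big(u_n^2+|u_n||\nabla u_n|\big).$$
By \eqref{poho2},
\begin{equation}\label{Dn}
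D_n\le C+C\int_B\big(u_n^2+|u_n||\nabla u_n|\big).
\end{equation}
Suppose that $D_n\to\infty$. Along a subsequence, $u_n/\sqrt{D_n}\to z$ in
$L^2_{loc}$, with $z\in L^{2^*}(\R^N)$. Since $\big|v-\frac12u|u|\big|\le|u|$ and
$|g|\le C(1+|u|^{p-1})$ with $p-1<2$, we have
$$v_n/D_n\to\tfrac12z|z|,\qquad\D v_n/D_n\to0\qquad\text{in }L^1_{loc}.$$
So $z|z|$ is harmonic and belongs to $L^{N/(N-2)}(\R^N)$, which forces $z=0$. Then the
right-hand side of \eqref{Dn} is $o(D_n)$, a contradiction.

\medskip
{\bf Step 2:} $v_n$ is bounded in $H^1(\R^N)$.
\medskip

By Step 1 and the Sobolev inequality, the sets $A_n=\{|u_n|^{p-1}>V_0/2\}$ have bounded measure. Using
\eqref{nehari}, H\"older's inequality and the Sobolev inequality for $u_n^2$,
$$2Q_n+\frac{V_0}2\intr u_n^2\le\int_{A_n}|u_n|^{p+1}\le C\|u_n^2\|_{L^{2^*}}^{\frac{p+1}2}\le CQ_n^{\frac{p+1}4}.$$
Since $p<3$, both $Q_n$ and $\int u_n^2$ are bounded. Hence $u_n$ is bounded in $L^2\cap L^{2\cdot2^*}\subset L^4$,
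and $v_n$ is bounded in $H^1(\R^N)$. This proves that $m$ is attained.

\medskip
For the second assertion we use the concavity argument of \cite{RS}. Let $u$ be a
nontrivial solution and $u_t=t^au(\cdot/t)$. Then
$$2I(u_t)=t^{N-2+2a}D+t^{N-2+4a}Q+t^{N+2a}\intr V(tx)u^2-\frac{2t^{\mu_a}}{p+1}\intr|u|^{p+1}.$$
Since $a\le\alpha$, we have $N-2+4a\le\mu_a$, so this is a concave function of
$s=t^{\mu_a}$. Its derivative vanishes at $t=1$ by \eqref{poho}. It tends to
$-\infty$, because $Q<\frac2{p+1}\int|u|^{p+1}$ by \eqref{nehari}. The
corresponding functions $v_t$ form a path in $H^1(\R^N)$ issuing from $0$. Therefore
$m_+\le c_{mp}\le I(u)$. \qed

\subsection{Proof of Theorem \ref{teo3}}
To shorten the formulas, write $\omega=V_\infty$. Fix $K_0$ with
$\kappa\omega+\beta(\omega)<K_0<K$. A computation gives
$$2gv-(p+1)G=\frac{p-1}2\lambda u^2+\big(|u|^{p+1}-\lambda u^2\big)\frac{\arcsinh u}{u\sqrt{1+u^2}}.$$
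Decreasing $\e$, we may therefore assume that
\begin{equation}\label{K0}
2\alpha\big(2gv-(p+1)G\big)\le K_0u^2\qquad\text{for }\lambda\in[\omega-\e,\omega].
\end{equation}
We also assume $\e<\min\{\omega/2,\e_0\}$, where $\e_0$ is given by Proposition
\ref{coercive} with $V_0=\omega/2$. Since $4k=2gv-(p+1)G-(3-p)G$, it follows from \eqref{K0} that
\begin{equation}\label{kbound}
(N-1)k+\frac K2u^2\le C_0\qquad\text{for }\lambda\in[\omega-\e,\omega],\ v\in\R.
\end{equation}
In this subsection $c_0,C_0$ denote positive constants depending only on
$N,p,\omega,K,K_0$. The constants $c,C$ may also depend on the parameters $\eta,\delta$ below,
but not on $R$.

Radial solutions of \eqref{dual} satisfy
\begin{equation}\label{rad}
v''+\frac{N-1}rv'+g(V(r),v)=0.
\end{equation}
Put $H=\frac12v'^2+G(V,v)$ and $e=\frac12v'^2-G(V,v)$. Where $V$ is $C^1$, direct differentiation gives
\begin{gather}
H'=-\frac{N-1}rv'^2-\frac12V'u^2,\label{id1}\\
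\begin{split}
\Big(r^{N-1}H&+\frac{N-1}2r^{N-2}vv'\Big)'\\
&=-r^{N-2}\Big((N-1)k+\frac12rV'u^2\Big)-\frac{N-1}2r^{N-3}vv',
\end{split}\label{id2}\\
\mu r^{N-1}e+\big(r^NH-2\alpha r^{N-1}vv'\big)'=r^{N-1}\Big(\alpha\big(2gv-(p+1)G\big)-\frac12rV'u^2\Big).\label{id3}
\end{gather}
In view of \eqref{K0} and \eqref{id3}, we want $rV'=K$ wherever $u$ is not
small. To keep $V$ close to $\omega$, we let it drop near each zero of $u$.

Fix $\eta_0\in(0,1)$ such that $\partial_vg(\lambda,v)\le-\omega/4$ for
$|v|\le\eta_0$ and $\lambda\in[\omega/2,\omega]$. Let $\eta\in(0,\eta_0/2)$ and
$\delta\in(0,1/2)$, and let $\bar\eta\le\eta$ be the value of $u$ when $v=\eta$. Choose smooth
$\chi_\pm:\R\to[0,1]$ such that
\begin{itemize}
\item $\chi_+(v)=0$ for $|v|\le\eta$ and $\chi_+(v)=1$ for $|v|\ge2\eta$,
\item $\chi_-(v)=1$ for $|v|\le\eta/2$ and $\chi_-(v)=0$ for $|v|\ge\eta$.
\end{itemize}
For large $R$, put $\rho=\delta R$. We solve, for $r\le R$, the system formed by \eqref{rad} and
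\begin{equation}\label{feed}
V=\omega-w,\qquad w'=-\frac Kr\chi_+(v)+\chi_-(v)w,
\end{equation}
with data satisfying
\begin{equation}\label{data}
w(R)=0,\qquad v(R)=\eta,\qquad-S\le v'(R)<0,\qquad H(R)\ge0.
\end{equation}
Here $S=\omega\int_0^\infty(1+t)^{N-1}\exp(-\sqrt\omega\,t/2)\,dt$. Steps 1--3 hold for all sufficiently large $R$,
uniformly with respect to the data \eqref{data}.

\medskip
{\bf Step 1:} On $[\rho-1,R]$ we have $w\ge0$, $-rw'\le K$ and $w+|w'|\le C/R$.
\medskip

By \eqref{feed}, $0\le w\le K\log(R/r)$, and so $rV'=-rw'\le K$. Since
$H\ge\frac12v'^2+G(\omega,v)\ge\frac12v'^2+u^2-C_0$, \eqref{id1} and Gronwall's
lemma give $|v|+|v'|\le C_0(R/r)^{C_0}$. Thus the solution exists on $(0,R]$, and
\begin{equation}\label{bounds}
|v|+|v'|\le C_0\ \text{ on }[R/2,R],\qquad|v|+|v'|\le C\ \text{ on }[\rho-1,R].
\end{equation}
The supports of $\chi_\pm$ were chosen so that $w'(u^2-\bar\eta^2)\le0$. By \eqref{id1},
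$(H-\frac12\bar\eta^2w)'\le-\frac{N-1}rv'^2$, whence
\begin{equation}\label{Hpos}
H(r)\ge\frac{N-1}R\int_r^Rv'^2>0\qquad\text{for }r<R.
\end{equation}

We need the following observation. Given $A,\sigma>0$, there are $T,\e_1>0$ such that no
solution of \eqref{rad} satisfies
\begin{equation}\label{obs}
|V-\omega|\le\e_1,\qquad H\ge0,\qquad|v|+|v'|\le A,\qquad|v|\ge\sigma
\end{equation}
on an interval of length $T$ contained in $[1/\e_1,\infty)$. Otherwise, in the limit we would obtain a
solution of $v''+g_\infty(v)=0$ on $\R$ with $\frac12v'^2+G_\infty(v)\ge0$ and
$|v|\ge\sigma$. But the orbits on which $\frac12v'^2+G_\infty(v)$ is positive are periodic and change sign, and those on which it vanishes tend to $0$.

Apply this with $A=C$ and $\sigma=\eta/4$. If $w\le\e_1$ on
$[r,r+T]\subset[\rho-1,R]$, then $|v|<\eta/4$ somewhere in that interval. By
\eqref{bounds}, $\chi_-(v)=1$ on a subinterval of length $c$, and \eqref{feed} gives
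$$w(r)\le\exp(-c)\,w(r+T)+\frac{KT}{\rho-1}.$$
Also $w\le KT/(\rho-1)$ on $[R-T,R]$. So, moving to the left from $R$, we have $w\le C/R$ as long as
$w\le\e_1$. For large $R$ this holds on all of $[\rho-1,R]$ by continuity. The
bound for $w'$ follows from \eqref{feed}. In particular $\omega-\e\le V\le\omega$ on $[\rho-1,R]$.

\medskip
{\bf Step 2:} $v$ has at least $c_0R$ zeros in $[R/2,R]$, and $\int_{R/2}^Rr^{N-1}u^2\ge c_0R^N$.
\medskip

Call the components of $\{r\in[R/2,R]:|v|\ge\eta_0\}$ \emph{bumps}, and call the
complementary intervals \emph{gaps}. By the observation \eqref{obs} with $A=C_0$ and
$\sigma=\eta_0$, each bump has length at most $C_0$. Where $|v|\le\eta_0$ we have
\begin{equation}\label{gap}
v'^2=2H-2G\ge2H+\frac\omega4v^2>0.
\end{equation}
So there are finitely many bumps, say $n$, and $v$ is strictly monotone on each gap. In particular $v$
vanishes between consecutive bumps.

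Number the bumps from right to left. By
\eqref{gap}, the gap containing $R$ has length at most $C_0\log(1/\eta)$.
Immediately to the right of each bump, $|v|$ runs through $[\eta_0/2,\eta_0]$ with
$c_0\le|v'|\le C_0$. This passage contributes at least $c_0$ to both $\int v'^2$ and $\int u^2$.
By \eqref{Hpos}, $H\ge c_0j/R$ on the gap to the left of the $j$-th bump. By \eqref{gap}, the length of that gap is at most
$$\int_{-1}^1\frac{dv}{\sqrt{2c_0j/R+\omega v^2/4}}\le C_0\log\Big(2+\frac Rj\Big).$$
Adding all the lengths,
$$\frac R2\le C_0\log\frac1\eta+C_0R\int_0^{n/R}\log\Big(2+\frac1t\Big)dt.$$
Hence $n\ge c_0R$ for large $R$, and both assertions follow.

\medskip
{\bf Step 3:} One can fix $\eta$ and $\delta$ so that the following holds. If
$v|_{[\rho,R]}$ and $V|_{[\rho,R]}$ extend to a radial solution of \eqref{dual} in $B_R$ with
$\omega-\e\le V\le\omega$, then
\begin{equation}\label{negative}
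\int_0^Rr^{N-1}e\,dr\le-c_0R^N.
\end{equation}

Integrate \eqref{id2} over $[\rho,R]$. Using $rV'\le K$, \eqref{kbound} and \eqref{bounds}, we get
$\rho^{N-1}H(\rho)\le C_0R^{N-1}+CR^{N-2}$. That is,
$$\rho^NH(\rho)\le C_0\delta R^N+CR^{N-1}.$$
Next, by \eqref{feed} and the choice of $\chi_\pm$, on $[\rho,R]$ we have
$$rV'u^2\ge K\chi_+(v)(u^2-\bar\eta^2)-\bar\eta^2rw'\ge Ku^2-4K\eta^2-\bar\eta^2rw'.$$
An integration by parts and Step 1 give $|\int_\rho^Rr^Nw'|\le CR^{N-1}$. So
\eqref{id3}, \eqref{K0} and $H(R)\ge0$ imply
$$\mu\int_\rho^Rr^{N-1}e\le-\frac{K-K_0}2\int_\rho^Rr^{N-1}u^2+C_0(\delta+\eta^2)R^N+CR^{N-1}.$$
In the inner ball we test the equation with $v$ and use \eqref{kbound}:
$$\int_0^\rho r^{N-1}e=\frac12\rho^{N-1}v(\rho)v'(\rho)+\int_0^\rho r^{N-1}k\le CR^{N-1}+C_0\delta^NR^N.$$
By Step 2, the total is at most $(-c_0+C_0\delta+C_0\eta^2)R^N+CR^{N-1}$. This gives
\eqref{negative} if we first fix $\eta,\delta$ small and then take $R$ large.

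\medskip
{\bf Step 4:} The conditions at infinity and at the origin.
\medskip

Let $\mathcal V$ be the set of $1$-Lipschitz functions
$V:[0,\infty)\to[\omega-\e,\omega]$. It is convex, and compact for locally
uniform convergence. To each $V\in\mathcal V$ and each large $R$ we associate a function $v=v_{V,R}$, built from right to left.

On $[R,\infty)$ consider \eqref{rad} with the potential equal to $\omega$ on
$[R,2R]$ and to $V$ on $(2R,\infty)$. The function $\eta\exp(-\sqrt\omega(r-R)/2)$ is a
supersolution, $0$ is a solution, and $g$ is decreasing in $v\in[0,\eta]$. So there is
exactly one solution between these two functions with $v(R)=\eta$. It is positive, and
$$0<-v'(r)=-r^{1-N}\int_r^\infty t^{N-1}g\,dt\le S\exp(-\sqrt\omega(r-R)/2).$$
In particular
\begin{equation}\label{tail}
\int_R^\infty r^{N-1}e\,dr\le CR^{N-1}.
\end{equation}
Since $v$ falls from $\eta$ to $\eta/2$ within a bounded distance, \eqref{id1} on $[R,2R]$ gives
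$H(R)\ge c/R-C\exp(-\sqrt\omega R)>0$. Thus \eqref{data} holds. By uniqueness and the
Arzel\`a--Ascoli theorem, $v'(R)$ depends continuously on $(V,R)$.

With these data we solve the system \eqref{rad}, \eqref{feed} on $[\rho-1,R]$. Denote
its component $w$, extended by $0$ for $r>R$, by $w_{V,R}$. This function is
$C^\infty$. Indeed, the system is smooth where $v\ne0$, it reduces to $w'=w$ near the zeros
of $v$, and it is also satisfied on $[R,2R]$. We let $v_{V,R}$ be the component $v$ on $[\rho,R]$ only.

Let $v_a$ be the regular radial solution of $-\D v=g_\infty(v)$ with $v_a(0)=a$. Since
$g_\infty$ is globally Lipschitz, we can fix $r_0\in(0,1)$ such that
$a\mapsto v_a(r_0)-a$ is a contraction of $\R$. Then the pairs
$(v_a(r_0),v_a'(r_0))$ form the graph of a continuous function
$\Gamma:\R\to\R$ with $\Gamma(0)=0$. We continue $v_{V,R}$ from $\rho$ down to
$r_0$ as a solution of \eqref{rad} with the given potential $V\in\mathcal V$.

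By uniqueness for the Cauchy problem, $v$ and $v'$ never vanish together. So the complex number
$v+i(v'-\Gamma(v))$ has a continuous argument $\vartheta$ on $[r_0,R]$ with
$|\vartheta(R)|<\pi/2$. The function $\Theta(V,R)=\vartheta(r_0)$ is continuous. If
$\Theta(V,R)\in\pi\mathbb Z$, then $v_{V,R}$ joins some $v_a$ at $r_0$ in a $C^1$ way.

The sign of $v'$ alternates at the zeros of $v$. Hence
$\vartheta=(j-\frac12)\pi$ at the $j$-th zero from the right, and
$|\Theta-\pi Z|\le\pi/2$, where $Z$ is the number of zeros in $(r_0,R)$. By Step 2,
\begin{equation}\label{angle}
\inf_{V\in\mathcal V}\Theta(V,R)\to\infty\qquad\text{as }R\to\infty.
\end{equation}

\medskip
{\bf Step 5:} Construction of the potential.
\medskip

For fixed $R$, $\Theta(\cdot,R)$ is bounded on the compact set $\mathcal V$. Starting from a
large $A_1$ and using \eqref{angle}, we choose inductively numbers $A_j<B_j$ and integers $n_j$ such that
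\begin{equation}\label{faces}
\Theta(V,A_j)<n_j\pi<\Theta(V,B_j)\quad\forall\,V\in\mathcal V,\qquad\delta A_{j+1}-1>2B_j.
\end{equation}
Let $\zeta$ be smooth and nondecreasing, with $\zeta=0$ on $(-\infty,-1]$ and
$\zeta=1$ on $[0,\infty)$. Let $\mathrm{pr}_j$ be the nearest point projection of $\R$ onto
$[A_j,B_j]$. On the compact convex set $\mathcal V\times\prod_j[A_j,B_j]$ consider the map
$(V,(R_j))\mapsto(\tilde V,(\tilde R_j))$ given by
$$\tilde V(r)=\omega-\sum_j\zeta(r-\delta R_j)\,w_{V,R_j}(r),\qquad
\tilde R_j=\mathrm{pr}_j\big(R_j+n_j\pi-\Theta(V,R_j)\big).$$
The $j$-th term of the sum is supported in $[\delta R_j-1,R_j]$, and these intervals are
disjoint. Thus $\tilde V$ is smooth and equals $\omega$ on $[0,r_0]$. By Step 1 and $\zeta'\ge0$,
\begin{equation}\label{Vprop}
0\le\omega-\tilde V\le C/r,\qquad-C\le r\tilde V'\le K.
\end{equation}
So $\tilde V\in\mathcal V$ if $A_1$ is large. The map is continuous for the product
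topology. By the Schauder--Tychonoff theorem it has a fixed point $(V,(R_j))$.

By \eqref{Vprop}, $V(|x|)$ satisfies all the conditions imposed on the potential in Theorem
\ref{teo3}. If $\Theta(V,R_j)<n_j\pi$, then $\tilde R_j=R_j$ forces $R_j=B_j$, contrary to
\eqref{faces}. The opposite inequality is excluded in the same way. Hence $\Theta(V,R_j)=n_j\pi$ for every $j$.

Moreover, $V=\omega-w_{V,R_j}$ on $[\delta R_j,R_j]$, and $V=\omega$ on
$[R_j,2R_j]$ and on $[0,r_0]$. So each $v_{V,R_j}$ extends to a solution
$v_j\in H^1(\R^N)$ of \eqref{dual}, with the same potential $V$ for all $j$. By \eqref{negative} and \eqref{tail},
$$I(u_j)=J(v_j)\le-cR_j^N\to-\infty.$$
This is conclusion (i).

For (ii), repeat Step 5 with the single index $j=1$. Now $V-V_\infty$ has compact
support, so a ground state exists by Theorem \ref{teo2}. Its energy is at most
$I(u_1)<0$. Since $\e<\e_0$, the set $E$ in Proposition \ref{coercive} is empty, and every
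nontrivial solution of one sign has positive energy. Therefore all ground states change sign. \qed

\begin{thebibliography}{99}

\bibitem{BL} H. Berestycki and P.-L. Lions, Nonlinear scalar field equations I. Existence of a ground state, Arch. Rational Mech. Anal. 82 (1983), 313--345.

\bibitem{CGS} L. Caffarelli, N. Garofalo and F. Seg\`ala, A gradient bound for entire solutions of quasi-linear equations and its consequences, Comm. Pure Appl. Math. 47 (1994), 1457--1473.

\bibitem{CRTZ} S. Chen, V. D. R\u adulescu, X. Tang and B. Zhang, Ground state solutions for quasilinear Schr\"odinger equations with variable potential and superlinear reaction, Rev. Mat. Iberoam. 36 (2020), 1549--1570.

\bibitem{CT} S. Chen and X. Tang, Existence of ground state solutions for quasilinear Schr\"odinger equations with variable potentials and almost necessary nonlinearities, Electron. J. Differential Equations 2018, No. 157, 1--13.

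\bibitem{CJ} M. Colin and L. Jeanjean, Solutions for a quasilinear Schr\"odinger equation: a dual approach, Nonlinear Anal. 56 (2004), 213--226.

\bibitem{GS} B. Gidas and J. Spruck, A priori bounds for positive solutions of nonlinear elliptic equations, Comm. Partial Differential Equations 6 (1981), 883--901.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, Elliptic partial differential equations of second order, 2nd ed., Springer, 1983.

\bibitem{JT} L. Jeanjean and K. Tanaka, A remark on least energy solutions in $\R^N$, Proc. Amer. Math. Soc. 131 (2003), 2399--2408.

\bibitem{K} S. Kurihara, Large-amplitude quasi-solitons in superfluid films, J. Phys. Soc. Japan 50 (1981), 3262--3267.

\bibitem{L} P.-L. Lions, The concentration-compactness principle in the calculus of variations. The locally compact case, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1 (1984), 109--145 and 223--283.

\bibitem{LW} J. Liu and Z.-Q. Wang, Soliton solutions for quasilinear Schr\"odinger equations I, Proc. Amer. Math. Soc. 131 (2003), 441--448.

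\bibitem{LWW} J. Liu, Y. Wang and Z.-Q. Wang, Soliton solutions for quasilinear Schr\"odinger equations II, J. Differential Equations 187 (2003), 473--493.

\bibitem{LWW2} J. Liu, Y. Wang and Z.-Q. Wang, Solutions for quasilinear Schr\"odinger equations via the Nehari method, Comm. Partial Differential Equations 29 (2004), 879--901.

\bibitem{M} L. Modica, A gradient bound and a Liouville theorem for nonlinear Poisson equations, Comm. Pure Appl. Math. 38 (1985), 679--684.

\bibitem{Mu} C. B. Muratov, A global variational structure and propagation of disturbances in reaction-diffusion systems of gradient type, Discrete Contin. Dyn. Syst. Ser. B 4 (2004), 867--892.

\bibitem{NW} J. von Neumann and E. Wigner, \"Uber merkw\"urdige diskrete Eigenwerte, Phys. Z. 30 (1929), 465--467.

\bibitem{PSW} M. Poppenberg, K. Schmitt and Z.-Q. Wang, On the existence of soliton solutions to quasilinear Schr\"odinger equations, Calc. Var. Partial Differential Equations 14 (2002), 329--344.

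\bibitem{RS} D. Ruiz and G. Siciliano, Existence of ground states for a modified nonlinear Schr\"odinger equation, Nonlinearity 23 (2010), 1221--1233; arXiv:0910.5827.

\bibitem{XC} L. Xu and H. Chen, Ground state solutions for quasilinear Schr\"odinger equations via Poho\v zaev manifold in Orlicz space, J. Differential Equations 265 (2018), 4417--4441.

\bibitem{ZLTZ} H. Zhang, Z. Liu, C.-L. Tang and J. Zhang, Existence and multiplicity of sign-changing solutions for quasilinear Schr\"odinger equations with sub-cubic nonlinearity, arXiv:2109.08810.

\end{thebibliography}

\end{document}
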